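# Localizing the Morris–Peres bound in scale and in space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morris and Peres bounded uniform mixing times and heat kernels by an integral of the conductance profile. We strengthen their theorem in three ways. For every lazy chain, we replace the monotone profile by a sum in which each scale is charged only for its own bottlenecks. Up to a constant, this bound is never worse than the spectral profile bound, and it can be better by a factor $\log\log(1/\pi_*)$. For reversible chains, we show that the maximum over locations can be taken outside the integral. For reversible chains of bounded geometry and regularly varying profiles, we show that connected sets containing a single vertex control the heat kernel at that vertex. In particular, anchored $d$-dimensional isoperimetry implies $p^n(o,o)=O(n^{-d/2})$ on bounded degree graphs, which answers a question of Pete.

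## 1. Introduction

Throughout, $P=(p(x,y))$ is an irreducible Markov chain on a finite or countable set $V$, $|V|\ge2$, with stationary measure $\pi$. It is *lazy*: $p(x,x)\ge\frac12$ for all $x$. Unmarked norms are in $L^2(\pi)$. Put
$$Q(x,y)=\pi(x)p(x,y),\quad b(S)=Q(S,S^c),\quad \Phi_S=\frac{b(S)}{\pi(S)},\quad h_n(x,y)=\frac{p^n(x,y)}{\pi(y)},$$
$$\mathcal E(f)=\langle f,(I-P)f\rangle=\tfrac12\sum_{x,y}Q(x,y)(f(x)-f(y))^2 .$$
For a reversible chain, distinct $x,y$ are adjacent if $Q(x,y)>0$. The *level sets* of $f\ge0$ are the nonempty sets $\{f>s\}$, $s>0$. We write $X\lesssim Y$ if $X\le CY$ for an absolute constant $C$.

When $\pi$ is a probability measure, let $0<\epsilon\le\frac12$ and $\pi_*=\inf_x\pi(x)$, and define
$$\tau(\epsilon)=\min\{n:\sup_{x,y}|h_n(x,y)-1|\le\epsilon\},\qquad \lambda=\inf_f\frac{\mathcal E(f)}{\operatorname{Var}f},\qquad t_{LS}=\sup_f\frac{\operatorname{Ent}f^2}{\mathcal E(f)},$$
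$$\Phi(u)=\inf_{\pi(S)\le u\wedge\frac12}\Phi_S,\qquad \Lambda(u)=\inf_{f\ge0,\ \pi(f>0)\le u}\frac{\mathcal E(f)}{\operatorname{Var}f}.$$

### Previous results

Building on Lovász and Kannan [LK], Morris and Peres [MP] proved that $|h_n(x,y)-1|\le\epsilon$ once
$$n\ge1+\int_{4(\pi(x)\wedge\pi(y))}^{4/\epsilon}\frac{4\,du}{u\Phi(u)^2}.\tag{1}$$
For infinite $\pi$ they showed that the corresponding integral gives $h_n(x,y)\le\epsilon$. Goel, Montenegro and Tetali [GMT] improved (1) to the spectral profile bound
$$\tau(\epsilon)\lesssim \mathrm{SP}(\pi_*),\qquad \mathrm{SP}(a):=\int_{4a}^{4/\epsilon}\frac{du}{u\Lambda(u)},\qquad \Lambda\ge\Phi^2/2 .\tag{2}$$

For finite reversible chains more is known.

- One has $t_{LS}\lesssim\tau(\frac12)\lesssim t_{LS}\log\log(4/\pi_*)$ [DS, GMT].
- Kozma [K] showed that (2) can lose a factor of order $\log\log(1/\pi_*)$, and no more.
- Hermon and Peres [HP] characterized $\tau(\frac12)$ by hitting time distributions, rather than by isoperimetric data.
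- Fountoulakis and Reed [FR] bounded the *total variation* mixing time by a constant times
$$\mathrm{FR}=\sum_{j\ge1}\max\{\Phi_S^{-2}:S\text{ connected},\ 2^{-j-1}\le\pi(S)\le2^{-j}\}.$$

An isoperimetric inequality is *anchored* at $o$ if it is assumed only for connected sets containing $o$. Such inequalities control transience, resistances and exit times [T, LMS, DR]. Virág [V] proved that anchored expansion and bounded geometry give $p^n(o,o)\le e^{-cn^{1/3}}$, and that the exponent $1/3$ is sharp. Pete [P, §1] asked whether anchored $d$-dimensional isoperimetry on a bounded degree graph implies $p^n(o,o)=O(n^{-d/2})$. To my knowledge this question has remained open.

### New results

For $j\ge1$, let $\mathcal F_j$ be the set of functions $f:V\to[0,1]$ with $\pi(f=1)\ge2^{-j-2}$ and $\pi(f>0)\le\frac32 2^{-j}$. With empty suprema equal to $0$, put
$$\rho_j=\sup_{f\in\mathcal F_j}\frac{2^{-j}}{\mathcal E(f)},\qquad \Gamma_J=\sum_{j=1}^J\rho_j+\sup_{j\ge1}\,(j\wedge J)\rho_j,\qquad\Gamma_0=0 .$$
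Unlike $\Phi$ and $\Lambda$, the number $\rho_j$ involves only sets of measure comparable to $2^{-j}$. By Lemma 1 below,
$$\rho_j\le8\sup\{\Phi_S^{-2}:2^{-j-2}\le\pi(S)\le\tfrac322^{-j}\}.$$

**Theorem A.** Let $\pi$ be a probability measure. Reversibility is not assumed. Let $J\ge0$ be the least integer with $\pi(x)\wedge\pi(y)>2^{-J-1}$. Then, with an absolute constant $C$,
$$|h_n(x,y)-1|\le\epsilon\quad\text{for all}\quad n\ge C\big(\Gamma_J+\lambda^{-1}\log(1/\epsilon)\big).\tag{3}$$
The threshold in (3) is always $\lesssim\mathrm{SP}(\pi(x)\wedge\pi(y))$. There are reversible chains with $\pi_*\to0$ for which, at $\epsilon=\frac12$, it is $\lesssim\mathrm{SP}(\pi_*)/\log\log(1/\pi_*)$ for all $x,y$.

So Theorem A implies (1) and (2) up to constants. By Kozma's theorem, its gain over (2) is the largest possible for reversible chains.

Next, let $\rho_j(x)$ be the supremum of $2^{-j}/\mathcal E(f)$ over all $f:V\to[0,1]$ such that $\pi(f=1)\ge2^{-j-1}$, $\pi(f>0)\le2^{-j}$, and every level set of $f$ is connected and contains $x$. Clearly $\rho_j(x)\le\rho_j$. Also let
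$$\Phi_x(u)=\inf\{\Phi_S: x\in S,\ S\text{ connected},\ \pi(S)\le u\wedge\tfrac12\}.$$

**Theorem B.** For a finite reversible chain,
$$\tau(\epsilon)\lesssim\max_x\sum_j\rho_j(x)+t_{LS}+\lambda^{-1}\log(1/\epsilon).\tag{4}$$
Consequently,
$$\tau(\tfrac12)\lesssim\mathrm{FR}+t_{LS}\qquad\text{and}\qquad\tau(\epsilon)\lesssim\max_x\int_{4\pi(x)}^{4/\epsilon}\frac{du}{u\Phi_x(u)^2}.\tag{5}$$

Thus the Fountoulakis–Reed bound holds for uniform mixing once the necessary term $t_{LS}$ is added.

The last theorem uses a single anchor, and $\pi$ is no longer normalized. Following [V], a reversible chain has *$K$-bounded geometry* if $Q(x,y)\ge1$ on every edge and $\pi(x)\le K$ for every $x$. In that case $\pi(x)\ge1$ and all degrees are at most $K$.

**Theorem C.** Let $1\le d<\infty$, and let $\phi:[1,\infty)\to(0,1]$ be nonincreasing with $\phi(2u)/\phi(u)\to2^{-1/d}$ as $u\to\infty$. There is $C=C(K,\phi)$ with the following property. Consider a finite or infinite reversible chain of $K$-bounded geometry, a vertex $o$, and $v\ge1$. Suppose that
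$$\Phi_S\ge\phi(\pi(S))\quad\text{for every connected }S\ni o\text{ with }\pi(S)\le v.\tag{6}$$
Then $h_n(o,o)\le C/v$ for all $n\ge C\phi(v)^{-2}$.

For such $\phi$ and large $v$, the quantity $\phi(v)^{-2}$ is comparable to $\int_1^v du/(u\phi(u)^2)$. So this is the Morris–Peres heat kernel bound under an anchored hypothesis. If (6) holds at both $x$ and $y$, the same bound holds for $h_n(x,y)$, because $P^n$ is positive semidefinite.

**Corollary D (Pete's question).** Let $G$ be an infinite connected graph of bounded degree, and let $d\ge1$. Suppose that $|\partial S|\ge c|S|^{1-1/d}$ for all sufficiently large finite connected $S\ni o$. Then simple random walk satisfies $p^n(o,o)=O(n^{-d/2})$.

*Proof.* Since $|\partial S|\ge1$, we may decrease $c$ so that the inequality holds for all finite connected $S\ni o$. Apply Theorem C to the lazy walk, with $\pi=2\deg$ and $\phi(u)=c'u^{-1/d}$. For the non-lazy walk, the spectral theorem gives $p^n(o,o)\le p^k(o,o)$ for every even $k\le n$. Hence the lazy return probability $\sum_k\binom nk2^{-n}p^k(o,o)$ is at least $\frac12p^n(o,o)$. ∎

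The constants in these results are not optimized.

## 2. Standard tools

The time reversal $P^*$ is lazy and has the same form $\mathcal E$. Writing $P^*=(I+P')/2$ with $\|P'\|\le1$ gives
$$\|P^*f\|^2\le\|f\|^2-\mathcal E(f).\tag{7}$$

**Lemma 1 (Cheeger's inequality).** Let $0\le F\in L^2$ and $O\subset V$. If $b(S)\ge\kappa\,\pi(S\cap O)$ for all level sets $S$ of $F$, then
$$\kappa\|F1_O\|^2\le\sqrt{2\mathcal E(F)}\,\|F\|.$$

*Proof.* Integrate the hypothesis against $2s\,ds$. This gives $\kappa\|F1_O\|^2\le\frac12\sum Q(x,y)|F(x)^2-F(y)^2|$. Now apply Cauchy–Schwarz. ∎

For $0\le f\in L^1$, put $f^*(u)=\inf\{s\ge0:\pi(f>s)\le u\}$. The *slice* of $f$ at $u$ is
$$f_{[u]}=f\wedge f^*(u)-f\wedge f^*(2u),$$
and its *height* is $\Delta=f^*(u)-f^*(2u)$. If $\Delta>0$, then $\pi(f_{[u]}=\Delta)\ge u$ and $\pi(f_{[u]}>0)\le2u$, and the level sets of $f_{[u]}$ are level sets of $f$.

## 3. Proof of Theorem A

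We use the evolving sets of [MP] with two changes. Each step lasts a set-dependent time. Also, the square root is replaced by a concave function whose curvature at each scale is proportional to $\rho_j$.

Say that $u$ has *scale* $j$ if $2^{-j-1}<u\le2^{-j}$. We first show that
$$\|h_t(x,\cdot)\|^2\le8\quad\text{for }t\ge C\Gamma_J,\text{ where }J\text{ is the scale of }\pi(x).\tag{8}$$
This is trivial if $J=0$. So assume that $J\ge1$ and $\Gamma:=\Gamma_J<\infty$.

**One step.** Let $u=\pi(S)$ have scale $j\ge1$, and put $f_m=P^{*m}1_S$. Let $n(S)$ be the first $m$ with $\|f_m\|^2<\frac56u$.

For $m<n(S)$ we have $\sum\pi f_m=u$ and $\sum\pi f_m(1-f_m)\le u/6$. Hence $\pi(f_m\ge\frac23)\ge u/2$ and $\pi(f_m>\frac13)\le3u/2$. So $1\wedge(3f_m-1)_+\in\mathcal F_j$, and $\mathcal E(f_m)\ge u/(9\rho_j)$. By (7), $n(S)\le1+\frac32\rho_j$. Since $1_S\in\mathcal F_j$, laziness gives $\rho_j\ge2$. Therefore
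$$n(S)\le2\rho_j.\tag{9}$$

Let $f=f_{n(S)}$ and $\tilde S=\{f>U\}$, with $U$ uniform on $(0,1)$. Then $\mathbb E1_{\tilde S}=f$, so $Y=\pi(\tilde S)/u$ has mean $1$. Moreover,
$$\mathbb E(1-Y)_+\ge\mathbb E[1-Y;\,U>\tfrac12]=\frac1{2u}\sum\pi\min(f,1-f)\ge\frac1{12}.$$
Put $w_j(u)=u/(1+2^ju)$ and $z=2^ju\in(\frac12,1]$. Subtracting the tangent line of $w_j$ at $u$ gives
$$w_j(u)-\mathbb Ew_j(uY)=u\,\mathbb E\frac{z(Y-1)^2}{(1+z)^2(1+zY)}\ge\frac u8\,\mathbb E(1-Y)_+^2\ge c_1u,\qquad c_1=\tfrac1{1152}.\tag{10}$$

**The process.** Fix $t$. Set $S_0=\{x\}$, $t_0=0$, $S_{i+1}=\tilde S_i$ and $t_{i+1}=t_i+n(S_i)$, using independent uniform variables. Stop at the first index $\sigma$ at which $S_\sigma=\emptyset$, or $\pi(S_\sigma)>\frac12$, or $t_\sigma+n(S_\sigma)>t$. Then $\sigma\le t$.

Up to time $\sigma$, both $\pi(S_i)$ and $P^{*(t-t_i)}1_{S_i}$ are martingales. Since $P^{*t}1_x=\pi(x)h_t(x,\cdot)$, we obtain
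$$\pi(x)\|h_t(x,\cdot)\|\le\mathbb E\sqrt{\pi(S_\sigma)}.$$

For $0\le k\le J$, let $E_k$ be the event that $\max_{i\le\sigma}\pi(S_i)$ has scale $k$. Doob's inequality gives $\mathbb P(E_k)\le2^{k+1}\pi(x)$. We claim that for $t\ge C\Gamma$,
$$\mathbb E[\pi(S_\sigma);E_k]\le8^{-k}\pi(x).\tag{11}$$
Given this, Cauchy–Schwarz on each $E_k$ yields $\|h_t(x,\cdot)\|\le\sum_{k\ge0}(2^{k+1}8^{-k})^{1/2}=\sqrt8$, which is (8).

**Proof of (11).** The case $k=0$ follows from the martingale property. Fix $1\le k\le J$. For $j\ge k$, put
$$q_j=\frac{k\rho_j}{2\Gamma}\le\frac12,\qquad a_j=\prod_{k\le i<j}(1+q_i),\qquad H(u)=u+\sum_{i\ge k}q_ia_iw_i(u).$$
We have $1+\sum_{k\le i<j}q_ia_i=a_j$ and $w_i(u)\le u\wedge2^{-i}$. So, for $u$ of scale $j\ge k$,
$$u\le H(u)\le a_ju+\sum_{i\ge j}\tfrac12(\tfrac32)^{i-j}a_j\,2^{j+1-i}u=5a_ju .$$

Apply (10) to the $j$th term of $H$ and Jensen's inequality to the other terms. With $\theta=c_1k/(20\Gamma)$, and using (9), we get
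$$\mathbb EH(\pi(\tilde S))\le(1-c_1q_j/5)\,H(\pi(S))\le e^{-\theta n(S)}H(\pi(S)).$$
Thus $e^{\theta t_i}H(\pi(S_i))$, stopped at $\sigma$ or when $\pi(S_i)$ first exceeds $2^{-k}$, is a nonnegative supermartingale.

On $E_k\cap\{S_\sigma\ne\emptyset\}$ we have $t_\sigma>t-2\Gamma$. Also $a_J\le e^{k/2}$. Hence
$$\mathbb E[\pi(S_\sigma);E_k]\le5e^{k/2}e^{-\theta(t-2\Gamma)}\pi(x),$$
which gives (11) for a large absolute constant $C$.

**Conclusion.** By (7) and (8), $\|h_{t+m}(x,\cdot)-1\|^2\le8e^{-\lambda m}$. The same holds for the kernel $h^*$ of $P^*$ started at $y$. By Cauchy–Schwarz,
$$|h_{n+n'}(x,y)-1|\le\|h_n(x,\cdot)-1\|\,\|h^*_{n'}(y,\cdot)-1\|.$$
Since $\Gamma_J$ is nondecreasing in $J$ and $\lambda\le1$, this proves (3).

**Comparison with (2).** For $f\in\mathcal F_j$ we have $\operatorname{Var}f\ge\pi(f=1)\pi(f=0)\ge2^{-j-4}$. So $\rho_j\le16/\Lambda(\frac322^{-j})$. Since $\Lambda$ is nonincreasing,
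$$\Gamma_J\le\sum_{j=1}^J\frac{32}{\Lambda(\frac322^{-j})}\lesssim\sum_{j=1}^J\int_{6\cdot2^{-j}}^{12\cdot2^{-j}}\frac{du}{u\Lambda(u)}\le\mathrm{SP}(\pi(x)\wedge\pi(y)).$$
Also $\lambda^{-1}\log(1/\epsilon)=\int_4^{4/\epsilon}du/(u\Lambda(u))$.

**The gain.** On $\{1,\dots,N\}$, take the birth-and-death chain with $p(k,k+1)=1/(8r_k)$ and $p(k+1,k)=1/(4r_k)$ for $k<N$. Here $r_k=N/k$ if $k$ is a power of $2$, and $r_k=1$ otherwise. Then $\pi(k)=2^{-k}/(1-2^{-N})$, $\sum_kr_k\le3N$ and $r_k\le N/k$. By Cauchy–Schwarz,
$$(f(k)-f(l))^2\le8\,\mathcal E(f)\sum_{i<k\vee l}2^ir_i .$$
Taking $l=1$ and averaging over $k$ gives $\lambda^{-1}\lesssim N$.

For $f\in\mathcal F_j$, both $\{f=1\}$ and $\{f=0\}$ meet $\{1,\dots,j+2\}$. Hence $\rho_j\le8\sum_{i\le j+1}2^{i-j}r_i$, and so $\Gamma_J\lesssim N$ for all $J$.

On the other hand, let $k\le N/2$ be a power of $2$. The indicator of $\{k+1,\dots,N\}$ shows that $\Lambda(2^{-k})\le k/N$. So the interval $[2^{-k},2^{-k/2}]$ contributes at least $\frac12N\log2$ to (2). Summing over $k$ gives $\mathrm{SP}(\pi_*)\gtrsim N\log N$, and $\log N$ has the order of $\log\log(1/\pi_*)$. ∎

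## 4. Proof of Theorem B

Let $P_A$ be the restriction of $P$ to $A$, let $\lambda(A)$ be the least eigenvalue of $I-P_A$, and let $T_{A^c}$ be the exit time from $A$. We use two results from [HP, Theorem 1.2 and §§1.2, 2.3], stated for finite lazy reversible chains.

**(HP1)** Suppose that $\mathbb P_x(T_{A^c}>t)\le\pi(A)$ for all $x$ and all $A$ with $\pi(A)\le\frac12$. Then $\max_x\|h_n(x,\cdot)-1\|\le\frac12$ for $n\ge C(t+\lambda^{-1})$.

**(HP2)** Let $\kappa=\max_{\pi(A)\le1/2}\log(1/\pi(A))/\lambda(A)$. Then $\kappa\le t_{LS}\le17\kappa$. Also $\min_{\pi(A)\le1/2}\lambda(A)\le\lambda$.

Put $\Theta=\max_x\sum_j\rho_j(x)+t_{LS}$. By (HP1), (7) and Cauchy–Schwarz, (4) follows once we verify the hypothesis of (HP1) for $t\ge C\Theta$.

Fix $A$ with $\pi(A)$ of scale $k\ge1$, fix $x\in A$, and put $\theta=k/(36\Theta)$. By (HP2) and laziness,
$$2\theta\le\lambda(A)\le\tfrac12,\qquad\rho_j(x)\le3\Theta/j .$$
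Let $\delta=1_x/\pi(x)$ and $g=\sum_{m\ge0}(1-\theta)^{-m}P_A^m\delta$, extended by zero outside $A$. The series converges, and
$$(I-P)g\le\delta+\theta g\quad\text{on }A.\tag{12}$$
By reversibility, $\|g\|_1=\sum_m(1-\theta)^{-m}\,\mathbb P_x(T_{A^c}>m)$. Keeping only the terms $m\le t$ gives
$$\mathbb P_x(T_{A^c}>t)\le e^{-\theta t}(1+\theta\|g\|_1).\tag{13}$$

**An anchored minorant.** Let $f(y)$ be the maximum, over paths from $x$ to $y$, of the minimum of $g$ on the path. Then $f\le g$ and $f(x)=g(x)$, and the level sets of $f$ are connected and contain $x$. For adjacent $y,z$ we have $f(z)\ge f(y)\wedge g(z)$, so
$$f(y)>f(z)\ \Longrightarrow\ g(z)=f(z).\tag{14}$$

We claim that for each $s\ge0$,
$$\sum_{y:f(y)=s}\pi(y)g(y)\le2s\,\pi(f=s).\tag{15}$$
Let $\psi=(g-s)1_{\{f=s\}}\ge0$. If $\psi(z)>0$, then $z\in A\setminus\{x\}$. By (14), each neighbor $y$ of $z$ then has either $f(y)=s$ or $g(y)=f(y)<s$. In both cases $\psi(y)\ge g(y)-s$. So (12) gives $(I-P)\psi(z)\le\theta(\psi(z)+s)$. Therefore
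$$2\theta\|\psi\|^2\le\mathcal E(\psi)\le\theta\|\psi\|^2+\theta s\|\psi\|_1 .$$
Thus $\|\psi\|_1^2\le\pi(f=s)\|\psi\|^2\le s\,\pi(f=s)\|\psi\|_1$, which proves (15).

**Summing the slices.** Write $f=\sum_{j\ge k}F_j$ with $F_j=f_{[2^{-j-1}]}$. Let $\Delta_j$ be the height of $F_j$, and put
$$m_j=2^{-j}\Delta_j,\qquad G_j=1+2\theta\sum_{i\ge k}m_i\,(1\wedge2^{i-j}).$$
On an edge with $F_j(y)>F_j(z)$, (14) gives $g(y)-g(z)\ge F_j(y)-F_j(z)$. Using this, then (12), then (15), we get
$$\mathcal E(F_j)\le\langle F_j,(I-P)g\rangle\le\Delta_j+\theta\langle F_j,g\rangle\le\Delta_j+2\theta\langle F_j,f\rangle\le\Delta_jG_j .$$
By definition, $2^{-j}\Delta_j^2\le\rho_j(x)\mathcal E(F_j)$. Hence $m_j\le\rho_j(x)G_j$, and
$$G_j-G_{j+1}=\theta\sum_{i=k}^j2^{i-j}m_i\le\theta\sum_{i=k}^j2^{i-j}\rho_i(x)G_i .$$

Put $\gamma_j=\theta\sum_{i=k}^j(\frac34)^{j-i}\rho_i(x)\le\frac13$. Induction on $j$ gives $G_{j+1}\ge(1-\gamma_j)G_j$, because the earlier cases imply $G_i\le(\frac32)^{j-i}G_j$. Since $G_j\to1$ and $\sum_j\gamma_j\le4\theta\Theta$, we obtain $G_k\le e^{8\theta\Theta}$.

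By (15), $1+\theta\|g\|_1\le1+2\theta\|f\|_1\le G_k$. So (13) gives
$$\mathbb P_x(T_{A^c}>t)\le e^{-\theta(t-8\Theta)}\le2^{-k-1}\le\pi(A)\qquad(t\ge C\Theta).$$
This proves (4).

**Proof of (5).** Lemma 1 gives
$$\rho_j(x)\le4\max\{\Phi_S^{-2}:x\in S,\ S\text{ connected},\ 2^{-j-1}\le\pi(S)\le2^{-j}\}.$$
Since $\lambda^{-1}\lesssim t_{LS}$ by (HP2), the first bound in (5) follows.

Let $\mathcal I$ be the maximum of the integrals in (5). The same estimate gives $\sum_j\rho_j(x)\lesssim\mathcal I$. If $\pi(A)\le\frac12$, apply Lemma 1 to a nonnegative principal eigenfunction of $P_A$ and pass to a component of a level set. This gives a connected $S\subset A$ with $\Phi_S^2\le2\lambda(A)$. Taking $x\in S$ yields
$$\mathcal I\ge\frac1{2\lambda(A)}\log\frac1{\epsilon\,\pi(A)}.$$
By (HP2), the other two terms in (4) are therefore also $\lesssim\mathcal I$. ∎

## 5. Proof of Theorem C

The difficulty is that (6) allows *traps*: small sets of very low conductance within diffusive distance of $o$. We show that each trap has a large territory on which a resolvent of the chain is comparable to, or larger than, its value in the trap. These territories overlap little, so the traps carry negligible $L^2$ mass. The usual Nash argument then applies away from the traps.

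In this section, constants and $o(1)$ terms depend only on $K$ and $\phi$. Since $h_k\le1$, we may assume that $v$ is a large power of $2$. The hypothesis on $\phi$ implies $\phi(u)=u^{-1/d+o(1)}$. Put
$$R=1/\phi(v),\qquad n=\Big\lceil200\sum_{u=1,2,4,\dots,v}\phi(u)^{-2}\Big\rceil .$$
Then $v=R^{d+o(1)}$ and $200R^2\le n\le CR^2$. As $h_k(o,o)$ is nonincreasing in $k$, it suffices to prove that $h_{4n}(o,o)\le C/v$.

### 5.1 The resolvent, and the case $d<4$

Let $\delta=1_o/\pi(o)$ and
$$g=\frac1n\sum_{k\ge0}\Big(1-\frac1n\Big)^kP^k\delta,\qquad\text{so that}\qquad g=\frac\delta n+\Big(1-\frac1n\Big)Pg.$$
Then $\|g\|_1=1$ and $g\le1$. The identity gives
$$(I-P)g\le\delta/n,\qquad g\le Pg\ \text{ off }o,\qquad P^kg\le4g\ \text{ for }k\le n.\tag{16}$$
The terms $k<n$ carry at least half of the weight in $g$, and $\langle P^k\delta,P^l\delta\rangle=h_{k+l}(o,o)$. Hence
$$h_{4n}(o,o)\le4\|P^ng\|^2.\tag{17}$$

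The level sets of $g$ are finite, connected and contain $o$. Indeed, at a maximum point $y$ of a component avoiding $o$ we would have $g(y)\le(1-1/n)g(y)$. This property of Green functions is the idea behind [LMS, FR, DR].

Let $\frac12\le u\le v/2$, and let $F=g_{[u]}$ have height $\Delta$. By (6), Lemma 1 and (16),
$$\tfrac12\phi(2u)^2\|F\|^2\le\mathcal E(F)\le\langle F,(I-P)g\rangle\le\frac\Delta n\le\frac{\|F\|}{n\sqrt u}.$$
Also $g^*(v)\le1/v$. Summing over slices, for any power of two $w\in[\frac12,v]$ we get
$$\|g\wedge g^*(w)\|\le v^{-1/2}+\frac2n\sum_{u=w,2w,\dots,v/2}\frac1{\sqrt u\,\phi(2u)^2}.\tag{18}$$

If $d<4$, the ratio of consecutive summands tends to $2^{2/d-1/2}>1$, so the sum is at most $CR^2v^{-1/2}$. Since $g^*(\frac12)=\max g$, we get $\|g\|^2\le C/v$, and (17) finishes the proof.

From now on, $d\ge4$.

### 5.2 Parameters

Put $\omega=(d-2)/(d-1)\ge\frac23$. Fix $\eta>0$, sufficiently small in terms of $d$, and set
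$$r=R^{1+\eta},\qquad\alpha=R^{-1+\eta},\qquad\beta=R^{-\omega+3\eta},\qquad L=R^{1-\omega+\eta},$$
$$M=4Lr,\qquad\ell=\frac1{4\alpha L},\qquad N=R^{d(\omega-4\eta)}.$$
Let $W$ be the largest power of two not exceeding $\beta N/2$. Then
$$M=4R^{d/(d-1)+2\eta},\qquad W\asymp R^{d-2-(4d-3)\eta},\qquad\beta\ell=R^\eta/4,\qquad\alpha M\ell=r .$$
Comparing exponents shows that, for large $v$,
$$\alpha\le\beta\le1/L,\qquad\ell\le r,\qquad4Kr\le M\le W,\qquad2N\le v,\qquad\phi(2N)\ge2\beta.\tag{19}$$
Since $M^{1-1/d}\ge R^{1+3\eta/2}$, we also have
$$u\phi(2u)>8Kr\ \text{ for all }u\ge M,\qquad\text{and in particular}\qquad\phi(2M)>2K/L.\tag{20}$$

### 5.3 Islands and traps

We use a volume-limited, two-scale version of Virág's islands [V]. For finite $S$, put $b_\kappa(S)=b(S)-\kappa\pi(S)$. Call a finite set $I$ a *$\kappa$-core* if $b_\kappa(I)\le b_\kappa(J)$ for all $J\subset I$. We use the following facts.

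- A minimizer of $b_\kappa$ over the subsets of a finite set is a $\kappa$-core.
- Components of a $\kappa$-core are $\kappa$-cores, since $b_\kappa$ is additive over components.
- A $\kappa$-core $I$ satisfies $b(I)\le\kappa\pi(I)$, and is a $\kappa'$-core for every $\kappa'\ge\kappa$.
- If $I$ is a $\kappa$-core and $S$ is finite, then submodularity gives $b_\kappa(S\cup I)\le b_\kappa(S)+b_\kappa(I)-b_\kappa(S\cap I)\le b_\kappa(S)$.

An *island* is a nonempty connected $\beta$-core of measure at most $M$. A *trap* is a nonempty connected $\alpha$-core of measure at most $M$. Let $A$ be the union of all islands, and let $Z\subset A$ be the union of all traps.

By (6), $\pi(V)>v$. So every trap has a boundary edge, and hence **every trap has measure at least $1/\alpha$**.

The *cost* of a set is its number of vertices outside $A$. Let $D(x,y)$ be the least cost of a path from $x$ to $y$, endpoints included. Put $B_i=\{y:D(o,y)\le ir\}$ for $i=1,2$.

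**Lemma 2.** A finite connected set $S\ni o$ of cost $k\le4r$ lies in a connected set $\Sigma$ with $b_\beta(\Sigma)\le Kk$ and $\pi(\Sigma)\le Lk\le M$. In particular, $B_2$ is finite.

*Proof.* List $S$ as $x_1=o,x_2,\dots$ with connected initial segments. Let $I_i$ be an island containing $x_i$ if $x_i\in A$, and let $I_i=\{x_i\}$ otherwise. The sets $\Sigma_i=I_1\cup\dots\cup I_i$ are connected and contain $o$. Adding an island does not increase $b_\beta$, and adding a vertex increases it by at most $K$. So $b_\beta(\Sigma_i)\le Kk$.

If $\pi(\Sigma_{i-1})\le M$, then $\pi(\Sigma_i)\le2M$. By (6), (19) and (20),
$$Kk\ge(\phi(2M)-\beta)\,\pi(\Sigma_i)\ge(K/L)\,\pi(\Sigma_i).$$
By induction, $\pi(\Sigma_i)\le Lk\le M$ for all $i$. Applying this to paths shows that $B_2$ lies within graph distance $M$ of $o$. ∎

**Lemma 3.** If $I$ is connected, meets $B_2$, and satisfies $M<\pi(I)\le v/2$, then $\Phi_I>\frac12\phi(2\pi(I))$.

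*Proof.* Apply Lemma 2 to a path of cost at most $2r$ from $o$ to $I$. The resulting set has $\pi(\Sigma)\le M$ and $b(\Sigma)\le2Kr+2\beta Lr\le4Kr$. Put $u=\pi(I)$. Applying (6) to $\Sigma\cup I$ gives $u\phi(2u)\le4Kr+b(I)$. Now use (20). ∎

**Lemma 4 (isoperimetry away from traps).** Let $O=B_1\setminus Z$ and $\kappa(s)=\alpha\wedge\frac12\phi(2s)$, where $1\le s\le v/2$. If $\pi(S)\le s$, then $b(S)\ge\kappa(s)\,\pi(S\cap O)$.

*Proof.* Let $\kappa=\kappa(s)$, and let $J$ minimize $b_\kappa$ over subsets of $S$. By Lemma 3, each component of $J$ that meets $B_1$ has measure at most $M$, and so is a trap. Thus $J\cap O=\emptyset$. Finally, $b_\kappa(S)\ge b_\kappa(J)\ge-\kappa\pi(J)$ gives $b(S)\ge\kappa\pi(S\setminus J)$. ∎

**Lemma 5 (expansion after deleting islands).** If $S\subset B_2\setminus A$ and $\pi(S)\le W$, then $Q(S,A^c\setminus S)\ge\beta\pi(S)$.

*Proof.* Both sides are additive over components, so assume that $S$ is nonempty and connected. For each neighbor of $S$ in $A$, choose an island containing it. Let $I$ be the union of these islands. It is a $\beta$-core, by the last of the facts above.

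We first show that $\pi(S\cup I)\le N$. Take $\Sigma$ from Lemma 2 for a path of cost at most $2r$ from $o$ to $S$. Then
$$b_\beta(\Sigma\cup S)\le2Kr+W\le\beta N,\qquad\pi(\Sigma\cup S)\le M+W\le N.$$
Add the chosen islands one at a time. Each resulting set $X$ is connected, contains $o$, and has $b_\beta(X)\le\beta N$. If the preceding set had measure at most $N$, then $\pi(X)\le2N$. So (6) and (19) give $b_\beta(X)\ge\beta\pi(X)$, and again $\pi(X)\le N$.

Now let $J$ minimize $b_\beta$ over subsets of $S\cup I$. By Lemma 3 and (19), a component of $J$ meeting $S$ would be an island. This is impossible, since $S\cap A=\emptyset$. So $J\subset I$, and $b_\beta(S\cup I)\ge b_\beta(J)\ge b_\beta(I)$. Expanding this inequality gives
$$Q(S,A^c\setminus S)-Q(S,I)\ge\beta\pi(S).\qquad∎$$

### 5.4 Territories

For $x\in Z\cap B_1$, define the *territory* $T_x=\{y:D(x,y)\le\ell\}$. It is contained in $B_2$.

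**Lemma 6.**

(a) No territory contains $o$.

(b) For every $y$, the set $X=\{x\in Z\cap B_1:y\in T_x\}$ has measure at most $M$.

(c) If $x\in Z\cap B_1$, $s\ge1/v$ and $g(x)>2s$, then $\pi(T_x\cap\{g>s\})>W$.

*Proof.* (a) Suppose $o\in T_x$. A cheapest path from $o$ to $x$, together with a trap containing $x$, has cost at most $\ell$. By Lemma 2 it has measure at most $L\ell<1/\alpha$, a contradiction.

(b) Assume $X\ne\emptyset$, so that $y\in B_2$. Choose a trap containing each point of $X$. Let $C_1,\dots,C_m$ be the components of the union of these traps. Each $C_i$ meets $X$, has cost zero, and has measure at least $1/\alpha$.

Let $k=\min(m,\lfloor\alpha M\rfloor+1)$. Join $y$ to $o$ and to each of $C_1,\dots,C_k$ by cheapest paths. The union of these paths with $C_1,\dots,C_k$ is connected, and its cost is at most
$$2r+k\ell\le2r+\alpha M\ell+\ell\le4r.$$
By Lemma 2, $k/\alpha\le\pi(C_1\cup\dots\cup C_k)\le M$. This forces $k=m$, and (b) follows.

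(c) Suppose that $U=T_x\cap\{g>s\}$ has measure at most $W$. We use an exponential weight, as in Agmon's decay estimates. Put
$$f=(g-s)_+,\quad a=\beta/10,\quad\xi=e^{-a\ell}=e^{-R^\eta/40},\quad\chi=(e^{-aD(x,\cdot)}-\xi)_+,\quad F=\chi f .$$
Then $0\le f\le1$, and $F$ is supported in $U$. Expanding each edge term gives the identity
$$\mathcal E(F)=\langle\chi^2f,(I-P)f\rangle+\sum_{\text{edges }\{y,z\}}Q(y,z)f(y)f(z)(\chi(y)-\chi(z))^2 .$$
The first term is nonpositive, because $f\le Pf$ off $o$ by (16), and $\chi(o)=0$ by (a).

An edge that contributes to the sum can be labelled so that $D(x,z)=D(x,y)+1$. Then $z\notin A$ and $y\in U$, and
$$0\le\chi(y)-\chi(z)\le2ae^{-aD(x,z)}\le2a(\chi(z)+\xi)\le2a(\chi(y)+\xi).$$
For such an edge,
$$f(y)f(z)(\chi(y)-\chi(z))^2\le4a^2(F(y)+\xi)(F(z)+\xi)\le12a^2\big(F(z)^2+\xi^2+(F(y)-F(z))^2\big).$$
Summing over these edges gives
$$\mathcal E(F)\le12a^2\big(\|F1_{A^c}\|^2+\xi^2W+\mathcal E(F)\big).$$

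By Lemma 5, the proof of Lemma 1 applies in the subgraph induced on $A^c$. It gives $\|F1_{A^c}\|^2\le2\beta^{-2}\mathcal E(F)$. Since $a=\beta/10$ and $\beta\le1$, we conclude that $\mathcal E(F)\le\xi^2W$.

A shortest path from $x$ to $U^c$ has at most $W$ edges, each with $Q\ge1$. Hence $F(x)^2\le W\mathcal E(F)\le\xi^2W^2$. But $D(x,x)=0$, so $F(x)\ge(1-\xi)/v$. Since $W\le v=R^{d+o(1)}$ and $\xi=e^{-R^\eta/40}$, this is a contradiction for large $v$. ∎

**Lemma 7.** For large $v$, $\|g1_{O^c}\|^2\le14/v$.

*Proof.* Let $X_s=\{x\in Z\cap B_1:g(x)>2s\}$. Always $\pi(X_s)\le1/(2s)$. For $s\ge1/v$, Lemma 6(b) and (c) give
$$W\pi(X_s)\le\sum_{x\in X_s}\pi(x)\,\pi(T_x\cap\{g>s\})\le M\pi(g>s).$$
If in addition $s\ge g^*(W)$, then $X_s$ is empty by (c). Therefore
$$\|g1_{Z\cap B_1}\|^2=\int_0^\infty8s\,\pi(X_s)\,ds\le\frac4v+\frac{4M}W\,\|g\wedge g^*(W)\|^2 .$$

Since $d\ge4$, (18) gives $\|g\wedge g^*(W)\|^2\le2/v+R^{-4+o(1)}W^{-1+4/d}$. The exponent of $R$ in $MR^{-4}W^{-2+4/d}$ is
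$$\frac d{d-1}-4-\frac{2(d-2)^2}d+O_d(\eta)=-d-\Big(d+\frac8d-4-\frac d{d-1}\Big)+O_d(\eta)\le-d-\frac23+O_d(\eta).$$
Using $M\le W$ and $v=R^{d+o(1)}$, we get $\|g1_{Z\cap B_1}\|^2\le13/v$ for small $\eta$ and large $v$.

A vertex $y\notin B_1$ has graph distance greater than $r-1$ from $o$. The Carne–Varopoulos bound [LP, Chapter 13] states that
$$p^k(o,y)\le2\sqrt{\pi(y)/\pi(o)}\;e^{-\operatorname{dist}(o,y)^2/(2k)}.$$
Split the series for $g$ at $k=nR^\eta$. For large $v$ this gives
$$g(y)\le2e^{-(r-1)^2/(2nR^\eta)}+e^{-R^\eta}\le1/v .$$
Since $\|g\|_1=1$, we get $\|g1_{B_1^c}\|^2\le1/v$. ∎

### 5.5 The Nash argument

We finish with the standard iteration, as in [GMT]. Put $f_k=P^kg$ and $a_k=\|f_k\|^2$. Then $\|f_k\|_1=1$, and $a_k\le1$ is nonincreasing. By (16) and Lemma 7,
$$\|f_k1_{O^c}\|^2\le224/v\qquad(k\le n).$$

Suppose that $a_n>1000/v$. Given $k<n$, let $u$ be the power of two with $1/(2u)<a_k\le1/u$. Then $1\le u<v/1000$. The function $F=(f_k-a_k/4)_+$ satisfies
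$$\pi(F>0)\le8u,\qquad\tfrac12a_k\le\|F\|^2\le a_k,\qquad\|F1_O\|^2\ge\tfrac12a_k-224/v\ge\tfrac14a_k .$$
Lemmas 1 and 4 give $\mathcal E(f_k)\ge\mathcal E(F)\ge\kappa(8u)^2a_k/32$. By (7),
$$a_{k+1}\le\big(1-\kappa(8u)^2/32\big)\,a_k .$$

So each $u$ occurs for at most $1+32\kappa(8u)^{-2}\le1+32\alpha^{-2}+128\phi(16u)^{-2}$ indices $k$. Summing over $u$,
$$n\le(1+32\alpha^{-2})\log_2v+128\sum_{u=1,2,4,\dots,v}\phi(u)^{-2}.$$
The first term is $o(R^2)$, so this contradicts the definition of $n$ when $v$ is large.

Hence $a_n\le1000/v$, and (17) gives $h_{4n}(o,o)\le4000/v$. This proves Theorem C. ∎

### 5.6 On the hypotheses

The bound in Corollary D is attained on $\mathbb Z^d$.

Some restriction on $\phi$ is necessary. For constant $\phi$, the Morris–Peres integral would predict exponential decay, whereas Virág's bound $e^{-cn^{1/3}}$ is sharp.

The lower bound on edge weights cannot be dropped either, because of the trapping effect studied in [BBHK]. To the lazy walk on $\mathbb Z^d$, $d\ge5$, attach a vertex $z$ with $\pi(z)=1$ and $Q(o,z)=1/m$, adding $2/m$ to $\pi(o)$. Then (6) holds with $\phi(u)=cu^{-1/d}$, uniformly in $m\ge2$. But $p^m(z,o)\ge1/(em)$, so
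$$h_{2m}(o,o)\ge h_m(z,o)^2\ge c'm^{-2}\gg m^{-d/2}.$$
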